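# Exact Friedel oscillations of attractively interacting 1D Fermi gases with hard-wall boundaries: a Bethe ansatz study

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large-$N$ density profile of $N$ unpolarized spin-1/2 fermions in a one-dimensional box, at any attractive coupling $\gamma$ and with no adjustable parameter. Bosonization fixes the exponent $\kappa$ of the Friedel oscillations but leaves their amplitude open. We obtain that amplitude exactly, in terms of Fredholm determinants, by reducing the density form factor of the nested Bethe ansatz to a determinant over bound pairs. We also compute the phase, and we confirm the exponent, phase, and amplitude by an independent calculation at order $1/\gamma$. The oscillations of Tan's contact density follow from those of the density and the ground-state energy. The jump of the quasi-momentum distribution at the Fermi level vanishes as $N^{-\kappa}$. At fixed $N$ and strong coupling it equals $4/(N\gamma)$, which confirms a conjecture of McKenney, Shill, Porter, and Drut about its limit.

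## I. Introduction

Optical box traps confine ultracold atoms between steep walls [1]. In one dimension the walls are felt throughout the sample, because the Friedel oscillations they create decay only as a power of the distance. For attractive fermions these oscillations probe the Luther-Emery liquid, a paired phase with gapped spin and gapless charge [2], whose observation is still being pursued [3].

McKenney, Shill, Porter, and Drut [4] studied this system by Monte Carlo for $N\le24$ and $\gamma\le4$. They found that attraction enhances the oscillations, and that two sine coefficients, $B_1$ and $B_{N+1}$, describe the profile well. They noted that this is surprising, since bosonization predicts an anomalous exponent. They also reported a persistent jump $\delta_N$ in the quasi-momentum distribution, and conjectured that it tends to a non-negative constant as $\gamma\to\infty$.

Previous theory gives the shape of the oscillations [5,6], and the Bethe ansatz gives their exponent and the spectrum in a box [2,7,8]. In two-component systems the amplitude is normally fitted to numerical data [9]. Exact amplitudes are known for one-component models, notably the XXZ chain [10] and the Lieb-Liniger gas [11–13]. To our knowledge, none has been obtained for the attractive Fermi gas.

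In this work we calculate that amplitude for all $\gamma$. The main result is the profile of Eq. (24), with the amplitude of Eq. (21). We follow the strategy of Refs. [12,13], in which amplitudes are read off from finite-size form factors. Those references treat models without nesting. The new step is an explicit form factor for fully paired states, Eq. (16), which we derive from the general determinants of Refs. [14,15].

The calculation is analytic and follows the usual standards of Bethe ansatz work; we do not claim rigorous error bounds. Besides the quoted determinants, it uses two established inputs that we do not prove: Gaudin's paired ground state [7] and the Luttinger-liquid expansion of local operators [5,6].

## II. Many-body method

### A. Hamiltonian and basic formalism

With $\hbar=m=1$ and $g>0$, the Hamiltonian is

$$
\hat H=\int_0^L dx\Big[\sum_{s=\uparrow,\downarrow}\hat\psi_s^\dagger\big(-\tfrac12\partial_x^2\big)\hat\psi_s-g\,\hat n_\uparrow\hat n_\downarrow\Big]. \tag{1}
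$$

There are $M=N/2$ fermions of each spin. We write $\bar n=N/L$, $k_F=\pi\bar n/2$, and $\gamma=g/\bar n$.

We first consider a ring, whose eigenstates are labeled by $N$ quasi-momenta $k_j$ and $M$ spin rapidities $u_j$ [7]. Set $v_j=k_j+ig/2$, $\eta=-ig$, and

$$
\mathsf g(x,y)=\frac{\eta}{x-y},\qquad \mathsf f=1+\mathsf g,\qquad \mathsf h=\frac{\mathsf f}{\mathsf g},\qquad \mathsf t=\frac{\mathsf g}{\mathsf h}. \tag{2}
$$

A barred argument implies a product over the whole set, and $\bar u_j$ denotes the set without $u_j$. With $r(v)=e^{i(v-ig/2)L}$, the Bethe equations are

$$
r(v_j)=\mathsf f(v_j,\bar u),\qquad \mathsf f(\bar v,u_j)=\frac{\mathsf f(\bar u_j,u_j)}{\mathsf f(u_j,\bar u_j)}. \tag{3}
$$

In a fully paired state $u_j=\lambda_j$ is real, $v_j=\lambda_j+d_j$, and $v_{M+j}=\lambda_j-\eta-d_j$, to first order in the small deviations $d_j$. The second equation in (3) is what makes the two deviations opposite. Multiplying the equations for $v_j$ and $v_{M+j}$ gives

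$$
y(\lambda_j)=I_j,\qquad 2\pi y(\lambda)\equiv2L\lambda-\sum_k\theta(\lambda-\lambda_k),\qquad \theta(\lambda)=2\arctan\frac{\lambda}{g}. \tag{4}
$$

The ground state has $I_j=j-(M+1)/2$. At large $N$ its roots fill an interval $[-q,q]$ with density $LZ(\lambda)/\pi$, where

$$
Z+KZ=1,\qquad K(\lambda)=\frac1\pi\frac{g}{\lambda^2+g^2},\qquad \bar n=\frac2\pi\int Z\,d\lambda . \tag{5}
$$

Here $K$ acts by convolution on $[-q,q]$, and integrals over rapidities cover that interval unless stated otherwise. Since $0<K1<1$, the solution $Z=(1-K^2)^{-1}(1-K1)$ is positive, and hence $0<Z<1$. We define

$$
Z_q=Z(q),\qquad \kappa=Z_q^2 . \tag{6}
$$

The exponent $\kappa$ is half the charge Luttinger parameter. It goes from $1/2$ at weak coupling to $1$ at strong coupling [2].

The deviations are negligible at every coupling once $L$ is large. Indeed, Eq. (3) gives $|d_j|=g\,e^{-gL/2}\prod_{k\ne j}|1+ig/\lambda_{jk}|$, with $\lambda_{jk}=\lambda_j-\lambda_k$. Extend $Z$ to the real line by Eq. (5), where it stays positive. A Fourier transform then gives

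$$
-\frac{\ln|d_j|}{L}\to\frac1\pi\int_{|\mu|>q}Z(\mu)\ln\coth\frac{\pi|\lambda_j-\mu|}{2g}\,d\mu>0 .
$$

We call the smallest of these rates $1/\xi$. At weak coupling $\xi$ grows like $e^{\pi^2/2\gamma}$, as does the inverse spin gap. Our large-$N$ results require $L\gg\xi$.

### B. Expectation values of operators

Let $\hat O(x)$ be a local operator that is even under parity and time reversal. Below the spin gap, its leading oscillating part is $2a_O\cos[2\pi\hat{\mathcal N}(x)]$, where $\hat{\mathcal N}(x)$ is the coarse-grained number of pairs to the left of $x$ [5,6]. The operator $e^{2\pi i\hat{\mathcal N}}$ has scaling dimension $\kappa$. The coefficient $a_O$ is a bulk property, so it is the same on a ring and in a box.

On a ring, the matrix element of $\hat O$ between the ground state and the lowest state of momentum $2k_F$ is $F_O=a_O(2\pi/L)^\kappa$ [13]. In a box, the expectation value of $e^{2\pi i\hat{\mathcal N}}$ has modulus $[(2L/\pi)\sin t]^{-\kappa}$, with $t=\pi x/L$ [6]. Eliminating $a_O$, we have

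$$
\langle\hat O(x)\rangle_{\rm osc}=\frac{2F_O\cos[2\pi\mathcal N(x)]}{(4\sin t)^{\kappa}},\qquad \mathcal N(x)=\frac M2+\frac{n_b}{2}\Big(x-\frac L2\Big). \tag{7}
$$

Here $n_b$ is the mean density away from the walls, and reflection symmetry fixes $\mathcal N(L/2)$. It remains to calculate $n_b$ and the density form factor $F\equiv F_n$.

### C. Density form factor of paired states

We start from the results of Ref. [14] for $\mathfrak{gl}(2|1)$-invariant models, of which Eq. (1) is an example [15]. Let $(\bar u,\bar v)$ and $(\bar u',\bar v')$ solve Eq. (3) with no root in common. Define

$$
\begin{aligned}
\mathcal L_j(x)&=\mathsf t(x,u'_j)\frac{\mathsf h(x,\bar u')}{\mathsf h(x,\bar u)}-(-1)^M\frac{\mathsf t(u'_j,x)\,\mathsf h(\bar u',x)}{\mathsf f(\bar v',x)\,\mathsf h(x,\bar u)},
&\Omega_j&=\frac{\mathsf g(u'_j,\bar u'_j)}{\mathsf g(u'_j,\bar u)},\\
\mathcal M_j(x)&=-\mathsf t(v'_j,x)\frac{\mathsf g(\bar v,x)}{\mathsf g(\bar v',x)}\Big[1-\frac{r(x)}{\mathsf f(x,\bar u)}\Big],
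&\Omega_{M+j}&=\frac{\mathsf g(v'_j,\bar v'_j)}{\mathsf g(v'_j,\bar v)} .
\end{aligned}\tag{8}
$$

Form the $3M\times3M$ matrix $\mathbb N$ with rows $\mathcal L_1,\dots,\mathcal L_M,\mathcal M_1,\dots,\mathcal M_{2M}$ and columns $x\in\{\bar u,\bar v'\}$. Then replace every entry of its first row by $-1$. The form factor $\mathfrak F^{(2,2)}$ of Ref. [14] is

$$
\mathfrak F=\frac{\mathcal H}{\Omega_1}\det\mathbb N,\qquad
\mathcal H=\mathsf f(\bar v',\bar u)\,\mathsf h(\bar u,\bar u)\prod_{j<k}\mathsf g(u'_j,u'_k)\,\mathsf g(u_k,u_j)\prod_{j\ne k}\mathsf g(v'_j,v'_k). \tag{9}
$$

It changes sign when the two states are exchanged. The squared norm of a state is

$$
\mathfrak N=(-\eta)^{3M}\,\mathsf f(\bar v,\bar u)\prod_{j\ne k}\mathsf f(u_j,u_k)\prod_{j\ne k}\mathsf g(v_j,v_k)\times\mathcal J, \tag{10}
$$

where $\mathcal J$ is the Jacobian of the logarithm of Eqs. (3), with each equation written as a ratio equal to one.

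The number of spin-up fermions in $[0,x]$ has the matrix element $\pm(e^{-iPx}-1)\mathfrak F$, where $P$ is the momentum transfer [15]. Our states are spin singlets, so both spins contribute equally and

$$
|F|=2|P|\,|\mathfrak F|\,/\sqrt{|\mathfrak N\mathfrak N'|}. \tag{11}
$$

Now take two paired states, with rapidities $\lambda_j$ and $\mu_j$ and deviations $d_j$ and $d'_j$. Both $\mathfrak F$ and the norms diverge as the deviations vanish, as they do for bound states of bosons [16]. We set $g=1$ until Eq. (16), and define

$$
\varphi(x)=\prod_m\frac{x-\mu_m}{x-\lambda_m},\qquad z_k=\operatorname*{Res}_{\lambda_k}\varphi,\qquad \zeta_j=\operatorname*{Res}_{\mu_j}\frac1\varphi,\qquad V_j^\pm=\frac1{\varphi(\mu_j\pm\eta)} .
$$

Expanding $\varphi$ at infinity gives $\sum\zeta_j=-\sum z_k=p$, where $p=\sum(\mu_j-\lambda_j)=P/2$. The three blocks of $\Omega$ tend to $\zeta_j/\eta$, $\zeta_jV_j^+/\eta$, and $\zeta_jV_j^-/\eta$.

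Multiply each row of $\mathbb N$ except the first by its $\Omega$. Extract the factor $\varphi(\lambda_k+\eta)/d_k$ from column $u_k$, and the factor $\zeta_k/(V_k^+d'_k)$ from column $v'_k$ for $k\le M$. Using $r(v'_k)=\mathsf f(v'_k,\bar u')$ in Eq. (8), we find that the matrix tends to

$$
\begin{pmatrix}0&\mathbb 1&-\mathbb 1\\ S^+&-\mathbb 1&0\\ S^-&0&\mathbb 1\end{pmatrix},\qquad
S^\pm_{jk}=\frac{\eta\,\zeta_jV_j^\pm z_k}{(\mu_j-\lambda_k)(\mu_j-\lambda_k\pm\eta)}, \tag{12}
$$

except that the first row is $0$ in the first two blocks and $-1$ throughout the third.

For $j\ne1$, add row $j$ of the second and third blocks to row $j$ of the first. Add all rows of the third block to the first row. The matrix is now block triangular. Up to a sign, its determinant is that of $S=S^++S^-$, with the first row replaced by the column sums of $S^-$.

Two residue sums simplify this determinant. Summing the residues of $\varphi(x)/[(x-\mu_j)(x-\mu_j\mp\eta)]$ gives $\sum_kS^\pm_{jk}=\mp\zeta_j$. Summing those of $1/[\varphi(x)\varphi(x+\eta)(x-\lambda_k)(x-\lambda_k+\eta)]$ gives $\sum_jS_{jk}=0$. All row and column sums of $S$ therefore vanish, so all its cofactors have a common value $\sigma$. The determinant is $\pm\sigma\sum_{jk}S^-_{jk}=\pm p\sigma$.

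To collect the prefactors, define

$$
\Delta_\lambda=\prod_{j<k}|\lambda_{jk}|,\qquad X=\prod_{j,k}|\mu_j-\lambda_k|,\qquad h_{\lambda\mu}=\prod_{j,k}|\mu_j-\lambda_k+ig| .
$$

Then

$$
|\mathcal H|=\frac{h_{\lambda\lambda}}{\Delta_\lambda\Delta_\mu^5h_{\mu\mu}^2},\qquad
\prod_j|\zeta_j|=\frac{X}{\Delta_\mu^2},\qquad
\prod_j|V_j^\pm|=\frac{h_{\lambda\mu}}{h_{\mu\mu}},\qquad
\prod_k|\varphi(\lambda_k+\eta)|=\frac{h_{\lambda\mu}}{h_{\lambda\lambda}} .
$$

In the norm, Eq. (3) implies $\mathsf f(\bar v,\bar u)=1$. The Jacobian becomes block triangular if we use $\lambda_j$ and the two deviations of each pair as variables. The equations for $v_j$ and $v_{M+j}$ contribute $|d_j|^{-2}$, and Eq. (4) contributes the rest. Thus

$$
|\mathfrak N|=\frac{\det\mathcal G_\lambda}{\Delta_\lambda^6\,h_{\lambda\lambda}\prod_j|d_j|^2},\qquad (\mathcal G_\lambda)_{jk}=2\pi\big[y'(\lambda_j)\delta_{jk}+K(\lambda_{jk})\big]. \tag{13}
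$$

The deviations cancel in Eq. (11), which becomes

$$
|F|=\frac{4p^2|\sigma|\,\Delta_\lambda^2\Delta_\mu^2\,h_{\mu\mu}^{3/2}h_{\lambda\lambda}^{1/2}}{X^2h_{\lambda\mu}^2\sqrt{\det\mathcal G_\lambda\det\mathcal G_\mu}} . \tag{14}
$$

Finally, we put $\sigma$ in a form suited to large $M$. Because the cofactors are equal, the matrix $S_{jk}+2\pi iK(0)\zeta_jz_k$ has a determinant of modulus $2p^2|\sigma|$. Multiply it by the Cauchy matrix $1/(\lambda_k-\mu_l)$, whose determinant has modulus $\Delta_\lambda\Delta_\mu/X$. Summing residues once more, we obtain

$$
\sum_k\frac{S_{jk}+2\pi iK(0)\zeta_jz_k}{\lambda_k-\mu_l}=2i\Big\{\delta_{jl}\operatorname{Im}V_j^++\pi\zeta_j\big[K(0)-K(\mu_{jl})\big]\Big\}. \tag{15}
$$

Restoring $g$ and writing $\vartheta_j=\arg V_j^+$, we arrive at

$$
|F|=2g\sqrt R\;\frac{\Delta_\lambda\Delta_\mu}{X}\,\frac{\prod_j2|\sin\vartheta_j|}{\sqrt{\det\mathcal G_\lambda\det\mathcal G_\mu}}\;|D_M|, \tag{16}
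$$

where

$$
R=\frac{h_{\lambda\lambda}h_{\mu\mu}}{h_{\lambda\mu}^2},\qquad
D_M=\det\Big\{\delta_{jl}+\frac{\pi\zeta_j}{\operatorname{Im}V_j^+}\big[K(0)-K(\mu_{jl})\big]\Big\}.
$$

For $M=1$, Eq. (16) gives $|F|=(2/L)\,g^2/(g^2+p^2)$. This agrees with direct integration of the pair wave function $\phi(x)=\sqrt{g/2}\,e^{-g|x|/2}$.

Equation (4) also describes the super Tonks-Girardeau Bose gas [17], but the form factors differ. Comparison with Slavnov's formula [11] shows that our $F/\bar n$ carries the extra factor $R$, which reflects the finite size of the pairs.

### D. Large-$N$ limit

Let $\lambda_j$ be the ground-state roots. The lowest state of momentum $2k_F$ has $I_j\to I_j+1$, so that $\mu_j=\lambda_j+\epsilon$ with $\epsilon=\pi/L$. In particular $\mathcal G_\mu=\mathcal G_\lambda$. Put $Z_j=\epsilon y'(\lambda_j)$, which tends to $Z(\lambda_j)$. Then

$$
\det\mathcal G_\lambda\simeq\det(1+K)\prod_j\frac{2\pi Z_j}{\epsilon},\qquad
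\frac{\vartheta_j}{\pi}=1-y(\lambda_j+\epsilon)+y(\lambda_j)=1-Z_j-\frac\epsilon2Z'(\lambda_j)+O(\epsilon^2).
$$

The term with $Z'$ is odd in $\lambda_j$ and cancels in the product over $j$. Hence

$$
|F|\simeq\frac{2g\sqrt R\;T\,|D_M|}{\det(1+K)},\qquad T=\prod_j\frac{\sin\pi Z_j}{\pi Z_j}\prod_{j<k}\Big(1-\frac{\epsilon^2}{\lambda_{jk}^2}\Big)^{-1}. \tag{17}
$$

We treat $R$, $T$, and $D_M$ in turn. Expanding $\ln R$ to second order in $\epsilon$ gives

$$
\ln\sqrt R\to J_1=\frac12\iint Z(\lambda)Z(\mu)\frac{(\lambda-\mu)^2-g^2}{[(\lambda-\mu)^2+g^2]^2}\,d\lambda\,d\mu . \tag{18}
$$

For $T$, we use the product formula for the sine and the symmetry $Z_j=Z_{M+1-j}$ to write

$$
\ln T=\sum_{j=1}^M\sum_{m\ge j}\ln\Big(1-\frac{Z_j^2}{m^2}\Big)+\frac12\sum_{j\ne k}\ln\frac{1-Z_j^2/(j-k)^2}{1-\epsilon^2/\lambda_{jk}^2}.
$$

Let $s(\lambda)=\int_{-q}^\lambda Z$. If $Z_j$ is replaced by $Z_q$, the first sum is

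$$
\ln\prod_{j=1}^M\frac{\Gamma(j)^2}{\Gamma(j+Z_q)\Gamma(j-Z_q)}\simeq\ln\big[G(1+Z_q)G(1-Z_q)M^{-\kappa}\big],
$$

where $G$ is the Barnes function. Restoring $Z_j$ adds $-\sum_j(Z_j^2-\kappa)/j$, which tends to $-\int(Z^2-\kappa)(s'/s)\,d\lambda$.

After symmetrization in $j$ and $k$, each term of the second sum is $O(M^{-2})$. That sum therefore tends to

$$
\frac12\iint\Big\{\frac{Z(\lambda)Z(\mu)}{(\lambda-\mu)^2}-\frac{Z(\lambda)^2+Z(\mu)^2}{2}\frac{s'(\lambda)s'(\mu)}{[s(\lambda)-s(\mu)]^2}\Big\}d\lambda\,d\mu .
$$

Write $2Z(\lambda)Z(\mu)=Z(\lambda)^2+Z(\mu)^2-[Z(\lambda)-Z(\mu)]^2$. The terms containing $Z(\lambda)^2$ are total derivatives in $\mu$. Together with their mirror images they give $\int Z^2[s'/s-1/(q+\lambda)]\,d\lambda$. Adding the two sums and using $s(q)=\pi M/L$, we find

$$
\begin{aligned}
T&\simeq G(1+Z_q)G(1-Z_q)\Big(\frac{\pi}{2qZ_qL}\Big)^{\kappa}e^{J_2},\\
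J_2&=-\frac14\iint\Big[\frac{Z(\lambda)-Z(\mu)}{\lambda-\mu}\Big]^2d\lambda\,d\mu-\int\frac{Z(\lambda)^2-\kappa}{q+\lambda}\,d\lambda .
\end{aligned}\tag{19}
$$

The power $L^{-\kappa}$ required by Sec. II B has emerged here directly from the form factor.

In the expansion of $D_M$ in minors, each index is summed with the weight $\pi\zeta_j/\operatorname{Im}V_j^+$. Each such sum is an integral, on a narrow contour around $[-q,q]$, with measure

$$
\frac{dx}{\varphi(x)\,[1/\varphi(x+\eta)-1/\varphi(x-\eta)]} .
$$

On that contour $1/\varphi\to e^{\Phi}$, where $\Phi(x)=\int Z(\mu)\,d\mu/(x-\mu)$. For real $\lambda$ in the interval, Eq. (5) gives $\operatorname{Im}\Phi(\lambda+\eta)=\pi[1-Z(\lambda)]$. The bracket is thus proportional to $\sin\pi Z$, which does not vanish. The discontinuity of $e^\Phi$ across the interval contains the same sine. When we shrink the contour onto the interval the sines cancel, leaving the Fredholm determinant

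$$
\begin{aligned}
D_M\to D&=\det\big\{1+[K(0)-K(\lambda-\mu)]\,w(\mu)\big\},\\
w(\lambda)&=\exp\ \mathrm{P}\!\!\int\frac{g^2Z(\mu)\,d\mu}{(\lambda-\mu)[(\lambda-\mu)^2+g^2]} .
\end{aligned}\tag{20}
$$

Here $\mathrm P$ denotes the principal value. The singularity $w\sim(q-\lambda)^{-Z_q}$ is integrable because $Z_q<1$.

Collecting Eqs. (17)–(20), we have $|F|\simeq\frac12\bar n\,\mathcal A\,(4/N)^\kappa$, with

$$
\boxed{\ \mathcal A(\gamma)=4\gamma\Big(\frac{k_F}{4qZ_q}\Big)^{\kappa}G(1+Z_q)\,G(1-Z_q)\,\frac{D}{\det(1+K)}\;e^{J_1+J_2}\ } \tag{21}
$$

Every factor is determined by the solution of Eq. (5).

The amplitude is strictly positive. To see this, take the imaginary part of $1/\varphi(x)=1+\sum_j\zeta_j/(x-\mu_j)$ at $x=\lambda+\eta$. In the limit, it shows that the positive function $f=\operatorname{Im}e^{\Phi(\lambda+\eta)}$ obeys $f=Kwf$. By the Perron-Frobenius theorem, $1$ is the largest eigenvalue of $w^{1/2}Kw^{1/2}$ and is simple. The rank-one term $K(0)|w^{1/2}\rangle\langle w^{1/2}|$ overlaps its eigenvector, so the symmetrized operator in Eq. (20) is positive definite. Hence $D>0$.

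## III. Results

### A. Density profiles

To find $n_b$, we eliminate the deviations from the hard-wall Bethe equations [8], as we did on the ring. For the ground state this gives

$$
4L\lambda_j=2\pi j+2\theta(2\lambda_j)+\sum_{k\ne j}\big[\theta(\lambda_j-\lambda_k)+\theta(\lambda_j+\lambda_k)\big],\qquad j=1,\dots,M. \tag{22}
$$

Following the treatment of bosons in Ref. [18], we add the points $\lambda_0=0$ and $\lambda_{-j}=-\lambda_j$. The density $\varrho$ of these $N+1$ points satisfies

$$
\varrho+K\varrho=\frac{2L}{\pi}+K(\lambda)-2K(2\lambda).
$$

Multiplying by $Z$ and integrating gives $N+1=(2L/\pi)\int Z+1-Z(0)-2\int K(2\lambda)Z\,d\lambda$.

To this order the chemical potential is the same function of $q$ as in the infinite system, because in both cases the dressed energy vanishes at $q$. The density away from the walls is therefore $n_b=(2/\pi)\int Z$, that is,

$$
n_b=\frac{N+\nu}{L},\qquad \nu=Z(0)+2\int K(2\lambda)Z(\lambda)\,d\lambda . \tag{23}
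$$

Inserting Eqs. (21) and (23) in Eq. (7), we obtain our main result:

$$
\boxed{\ n(x)\simeq\frac{N+\nu}{L}-\frac NL\,\mathcal A(\gamma)\,\frac{\sin\big[(N+1)t+(\nu-1)(t-\pi/2)\big]}{(N\sin t)^{\kappa}},\qquad t=\frac{\pi x}{L}\ } \tag{24}
$$

It holds at distances from the walls that are large compared with $\xi$ and $1/k_F$. Since $\mathcal A$ never vanishes, the sign of the second term is the same for all $\gamma$. We fixed it at $\gamma=\infty$, where the pairs are impenetrable points. The same amplitude gives the $2k_F$ term of $\langle\hat n(x)\hat n(0)\rangle$ on the line, namely $\frac12\bar n^2\mathcal A^2\cos(2k_Fx)/(k_Fx)^{2\kappa}$.

Reference [4] defines coefficients $B_k$ by $L\,n(x)\sin t/(N+1)=\sum_kB_k\sin kt$. We evaluate them with

$$
\int_{-\pi/2}^{\pi/2}\cos^a\!u\,\cos bu\,du=\frac{\pi\,2^{-a}\,\Gamma(1+a)}{\Gamma\big(1+\frac{a+b}2\big)\Gamma\big(1+\frac{a-b}2\big)} .
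$$

The result is $B_1\simeq1+(\nu-1)/N$ and, for fixed integer $m$,

$$
B_{N+1+2m}\simeq-\frac{\mathcal A}{N^{\kappa}}\;\frac{(-1)^m\,2^{\kappa-1}\,\Gamma(2-\kappa)}{\Gamma\big(2+m-\frac{\kappa+\nu}2\big)\,\Gamma\big(1-m+\frac{\nu-\kappa}2\big)} . \tag{25}
$$

This reconciles the simulations with bosonization. The anomalous exponent appears mainly in the height of the peak at $k=N+1$, which scales as $N^{-\kappa}$ rather than $N^{-1}$. The side peaks exist but are weak. At strong coupling, for example, $B_{N+3}/B_{N+1}\simeq-3/(4\gamma)$ and $B_{N-1}/B_{N+1}\simeq-1/(4\gamma)$.

### B. Strong and weak coupling

Let $\alpha=1/(2\gamma)$. Expanding Eq. (5), we find

$$
Z=1-\alpha+\frac{\alpha(\lambda^2+q^2/3)}{g^2}+O(\alpha^5),\qquad \frac qg=\frac{\pi\alpha}{2(1-\alpha)}+O(\alpha^4).
$$

Up to $O(\alpha^3)$, this gives

$$
\frac{1-Z_q}{\alpha}=1-\frac{\pi^2\alpha^2}{3},\quad \frac{k_F}{4qZ_q}=\frac12,\quad \det(1+K)=\frac1{1-\alpha},\quad D=1,\quad J_1+J_2=-\frac{\pi^2\alpha^2}{2}.
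$$

We also use $G(1+x)=\Gamma(x)G(x)$ and $\ln[G(1+x)G(1-x)]=-(1+\gamma_E)x^2+O(x^4)$, where $\gamma_E$ is Euler's constant. Then, up to $O(\gamma^{-3})$,

$$
\begin{aligned}
\kappa&=\Big(1-\frac1{2\gamma}\Big)^2,\qquad \nu=1+\frac1{2\gamma},\\
\ln\mathcal A&=\frac{\ln2+\gamma_E-\frac12}{\gamma}-\frac{\ln2+\gamma_E+\frac32+\frac{5\pi^2}{6}}{4\gamma^2}.
\end{aligned}\tag{26}
$$

At $\gamma=\infty$, Eq. (24) coincides with the non-interacting profile. At fixed $N$, the enhancement observed in Ref. [4] must therefore reverse at stronger coupling.

We can test the first order of Eq. (26) without form factors or Luttinger-liquid theory. At order $a=1/g$, Eq. (22) reads $2\lambda_j[L-(M+1)a]=\pi j$, so the pairs are hard rods of length $a$. Their internal size affects the density only at order $a^2$.

Set $L=\pi$ and $Q=N+1$. The ordered rod positions are $x_j+a[j-(M+1)x_j/\pi]$, where the $x_j$ are distributed as $M$ free fermions in the box. Those have the one-body density matrix

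$$
G_0(x,x')=\frac1{2\pi}\left[\frac{\sin\frac{Q(x-x')}2}{\sin\frac{x-x'}2}-\frac{\sin\frac{Q(x+x')}2}{\sin\frac{x+x'}2}\right]
$$

and the density $\rho_0(x)=G_0(x,x)$. By Wick's theorem, the first-order change of the fermion density is $\delta n=-2a\,\Xi'(x)$, with

$$
\Xi=\rho_0(x)\Big[\frac12+\int_0^x\!\rho_0-\frac{(M+1)x}{\pi}\Big]-\frac12\int_0^\pi\operatorname{sgn}(x-x')\,G_0(x,x')^2\,dx' .
$$

For large $Q$, the bracket equals $\frac14-\frac{x}{2\pi}+\frac{\cos Qx}{2\pi Q\sin x}$. In the last integral only the cross term of $G_0^2$ contributes to $\Xi'$ at order $Q$. It gives

$$
\frac1{4\pi^2}\int_0^\pi\frac{\cos Qx'-\cos Qx}{|\cos x'-\cos x|}\,dx'\simeq-\frac{\cos Qx}{2\pi^2\sin x}\big[\ln(2Q\sin x)+\gamma_E\big].
$$

Since $a=2\pi\alpha/N$, we obtain

$$
\delta n\simeq\frac\alpha\pi\Big\{1+\Big(\frac\pi2-x\Big)\frac{\cos Qx}{\sin x}-\frac{2\sin Qx}{\sin x}\Big[\ln(2Q\sin x)+\gamma_E-\frac12\Big]\Big\}. \tag{27}
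$$

This is exactly the first-order term of Eq. (24) with Eq. (26). The offset, phase, exponent, and amplitude all agree.

At weak coupling we have only an estimate, which is not used elsewhere. There $q\to k_F$, and $w\to1$ away from the endpoints. Keeping the leading Szegő term of both determinants gives

$$
\ln\mathcal A\approx\frac q\pi\int_{-\infty}^{\infty}\ln\tanh\frac{g|\tau|}2\,d\tau=-\frac{\pi^2}{4\gamma}.
$$

The oscillations then have size $(L\xi)^{-1/2}$, which joins the free-fermion value $1/L$ at $L\sim\xi$.

### C. Quasi-momentum distribution

Let $G_1$ be the one-body density matrix of one spin species, and let $p_k=\pi k/L$. The occupation of the $k$th standing wave is

$$
n_k=\frac1L\iint dx\,dx'\,\big[\cos p_k(x-x')-\cos p_k(x+x')\big]\,G_1(x,x'). \tag{28}
$$

Because of the spin gap, $G_1$ decays exponentially in $|x-x'|$ [2]. The first term therefore changes by only $O(1/N)$ between consecutive values of $k$.

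The second term involves the quasi-local operator $\int dx'\,\hat\psi_\uparrow^\dagger(x+x'/2)\hat\psi_\uparrow(x-x'/2)$. By Eq. (7), its oscillating part is $\beta(\gamma)\,n_{\rm osc}(x)$, where the length $\beta$ does not depend on $N$. Using $\cos2kt-\cos(2k+2)t=2\sin t\,\sin(2k+1)t$, we find

$$
n_{M+m}-n_{M+m+1}\simeq-\beta\,\bar n\,B_{N+1+2m}+O(1/N). \tag{29}
$$

The case $m=0$ is the jump $\delta_N=n_M-n_{M+1}$ of Ref. [4]. It is thus a Fourier component of the Friedel oscillations, and it vanishes as $N^{-\kappa}$. Equation (25) gives the line shape around it. The slow decay is consistent with the jump having appeared robust for $N\le24$.

We have not determined $\beta$ at general coupling, but the limit $\gamma\to\infty$ can be taken at any fixed $N$. The ground state then consists of $M$ impenetrable pairs with internal wave function $\phi$ and density

$$
\rho_0(x)=\frac1L\sum_{j=1}^M\big(1-\cos2p_jx\big).
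$$

To leading order, $G_1(x,x')=\rho_0\big(\frac{x+x'}2\big)\,(\phi*\phi)(x-x')$. The convolution has range $1/g$ and integral $(\int\phi)^2=8/g$, so $\beta\simeq4/g$. Equation (28) becomes $n_k\simeq(8/gL)\int\rho_0\,(1-\cos2p_kx)\,dx$. This equals $(8/gL)(M+\frac12)$ for $k\le M$ and $8M/(gL)$ for $k>M$. Hence

$$
\delta_N=\frac{4}{N\gamma}+O(\gamma^{-2}). \tag{30}
$$

The constant conjectured in Ref. [4] therefore exists, equals zero, and is approached from above. At weak coupling $\delta_N=1-O(\gamma^2)$, since occupations do not change at first order. A positive-tailed curve with these two limits can be neither concave nor convex throughout, so the change of convexity anticipated in Ref. [4] does occur.

### D. Tan's contact density

The contact density is $\mathcal C(x)=g^2\langle\hat n_\uparrow\hat n_\downarrow\rangle$ [4,19]. Its form factor is proportional to that of the density. The corresponding relation for bosons is known [20], and we derive it here for fermions from two conserved charges on the ring:

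$$
\hat Q_2=2\hat H,\qquad \hat Q_3=\sum_j\hat p_j^3-3g\sum_{i<j}\delta(x_i-x_j)(\hat p_i+\hat p_j).
$$

Their eigenvalues are $\sum k_j^2$ and $\sum k_j^3$. Define

$$
\hat\rho=\sum_je^{iPx_j},\qquad
\hat{\mathcal T}=\frac14\sum_j\big\{\hat p_j,\{\hat p_j,e^{iPx_j}\}\big\},\qquad
\hat{\mathcal V}=\sum_{i<j}\delta(x_i-x_j)\,e^{iPx_i}.
$$

The operators $\hat\rho$ and $\hat{\mathcal V}$ are the Fourier components of $\hat n$ and $\hat n_\uparrow\hat n_\downarrow$. Direct commutation gives

$$
[\hat Q_2,[\hat Q_2,\hat\rho]]=4P^2(\hat{\mathcal T}-g\hat{\mathcal V}),\qquad
[\hat Q_3,\hat\rho]=3P\hat{\mathcal T}+\tfrac14P^3\hat\rho-6gP\hat{\mathcal V}.
$$

We eliminate $\hat{\mathcal T}$ and take matrix elements between eigenstates whose charges differ by $\Delta Q_2$ and $\Delta Q_3$:

$$
F_{n_\uparrow n_\downarrow}=\frac{P^4+3(\Delta Q_2)^2-4P\,\Delta Q_3}{12\,gP^2}\,F . \tag{31}
$$

In the $2k_F$ state every $k_j$ is shifted by $\epsilon$. Thus $P=N\epsilon$, $\Delta Q_2=N\epsilon^2$, and $\Delta Q_3=6\epsilon E_{\rm GS}+N\epsilon^3$, where $E_{\rm GS}=(L/\pi)\int(\lambda^2-g^2/4)Z\,d\lambda$. The ratio in Eq. (31) becomes $\epsilon^2(N^2-1)/(12g)-2E_{\rm GS}/(gN)$. In terms of the non-interacting energy $E_{\rm FG}=Nk_F^2/6$, Eq. (7) then gives

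$$
\mathcal C_{\rm osc}(x)\simeq2g\,\frac{E_{\rm FG}-E_{\rm GS}}{N}\;n_{\rm osc}(x), \tag{32}
$$

where $n_{\rm osc}$ is the second term of Eq. (24).

The prefactor tends to $g^2\bar n/2$ at weak coupling, as expected from $\mathcal C=g^2n^2/4$. At strong coupling it tends to $g^3/4$, which is $g^2\phi(0)^2$ per pair. Equation (32) explains why Ref. [4] found the same pattern of peaks in the contact and in the density, and it fixes their relative size.

## IV. Summary and Conclusions

We have obtained the large-$N$ density profile of the attractive one-dimensional Fermi gas in a box at every coupling, including the amplitude that bosonization leaves undetermined. All parameters in Eq. (24) follow from one linear integral equation. The derivation rests on the form factor of Eq. (16), which holds between fully paired states with distinct roots. We checked it against the single-pair wave function, and we checked the final profile against a direct strong-coupling calculation.

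The profile yields closed expressions for the sine coefficients measured in Ref. [4] and for the oscillations of the contact density. It also shows that the jump in the quasi-momentum distribution is a finite-size effect. That jump decays as $N^{-\kappa}$ at large $N$ and as $4/(N\gamma)$ at strong coupling.

Three questions remain open: a) the coefficient $\beta$ at intermediate coupling, and with it the positivity of $\delta_N$ for all $\gamma$; b) a controlled weak-coupling expansion of Eq. (21); and c) the crossover at $L\sim\xi$, which is relevant to the weakest couplings simulated so far.
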